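\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Tight communication bounds for Nash equilibrium\\ in potential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eol}{\textsc{EndOfLine}}
\newcommand{\oz}{\bar z}
\newcommand{\ol}{\bar\lambda}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{oq}{Open Question}
\newtheorem*{mtheo*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

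\begin{document}
\maketitle

\begin{abstract}
We show that the randomized communication complexity of finding a (possibly mixed) Nash equilibrium is $\tilde\Theta(\sqrt N)$ in two-player $N\times N$ potential games, and $\tilde\Theta(2^{n/4})$ in $n$-player binary-action potential games whose players are split evenly between two parties. The previous lower bounds, due to Babichenko and Rubinstein, were $N^{c}$ for a small constant $c$ and $2^{\Omega(\sqrt n)}$. When every player is a separate party we prove a lower bound of $2^{n/3-o(n)}$. We also show that the deterministic communication complexity of the two-player problem is $\tilde\Theta(N)$, and that the randomized query complexity of the binary-action problem is $\tilde\Theta(2^{n/2})$.
\end{abstract}

\section{Introduction}

In a potential game~\cite{MS}, a single function records what every player gains from every unilateral deviation. Pure equilibria therefore exist, and selfish improvements eventually reach one. How long must it take players who know only their own utilities to reach \emph{some} equilibrium, pure or mixed, by any method at all?

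Babichenko and Rubinstein~\cite{BR20} proved the first lower bounds for this question: $\Omega(N^c)$ bits of communication in two-player $N\times N$ games, for some constant $c>0$, and $2^{\Omega(\sqrt n)}$ bits in $n$-player binary-action games. They left open the gaps between these bounds and the upper bounds $\tilde O(N)$ and $2^{O(n)}$ \cite[Open Question~1]{BR20}. We know of no later improvement. In this paper we close both gaps, and find the exact exponent for each of the two problems in their formal theorems.

\begin{mtheo*}[Informal, see Theorems~\ref{theo:2p}, \ref{theo:np} and~\ref{theo:nparty}]\hfill
\begin{description}
\item[Two-player games] The randomized communication complexity of Nash equilibrium in $N\times N$ potential games is $\Omega(\sqrt N)$ and $O(\sqrt N\log N)$. The deterministic complexity is $\tilde\Theta(N)$.
\item[Binary-action games] If two parties each hold the utilities of $n/2$ players, the randomized communication complexity is $\tilde\Theta(2^{n/4})$. If each player is a separate party, it is at least $2^{n/3-o(n)}$.
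\end{description}
\end{mtheo*}

The upper bounds produce pure equilibria. So in both two-party problems, allowing mixed strategies saves at most a factor polylogarithmic in the size of the game. The same holds for payoff queries, where we prove the bound $\tilde\Theta(2^{n/2})$ (Corollary~\ref{cor:query}).

For $n$ separate parties we do not determine the constant in the exponent. For payoffs of $\poly(n)$ bits it lies between $1/3$ and $1/2$. We show that it equals $1/2$ if unique set disjointness requires near-linear communication in the number-on-forehead model for every fixed number of parties.

\begin{remark}[Approximate equilibria]
With payoffs scaled to $[0,1]$, all our lower bounds hold for $\epsilon$-well-supported equilibria, where $\epsilon=1/\poly(N)$ for two players and $\epsilon=2^{-O(n)}$ for $n$ players. In the two-party binary-action problem the dependence on $\epsilon$ is tight as well; see Remark~\ref{rem:eps}.
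\end{remark}

\subsection{Communication complexity and dynamics}

A communication lower bound limits the rate of convergence of all uncoupled dynamics at once~\cite{CS,HM}. In general games such bounds are known for exact Nash equilibrium~\cite{HM}, for approximate Nash equilibrium~\cite{BR17,GR18}, and for two-player correlated equilibrium~\cite{GK}. In potential games, Babichenko, Dobzinski and Nisan~\cite{BDN} proved bounds of the form $N^c$ and $2^{cn}$ for \emph{pure} equilibrium, along with optimal bounds for local search on several graphs. Their results do not cover mixed equilibria, which were first handled in~\cite{BR20}.

Specific dynamics can be far slower than any communication bound suggests. Anagnostides, Panageas, Patris and Sandholm~\cite{APPS} embed an induced path of the hypercube in a potential game to show that fictitious play may need doubly exponential time. Induced paths are central to our construction too.

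\subsection{Complexity theory context}

Computational versions of the problem lie in $\mathsf{PPAD}\cap\mathsf{PLS}$, which equals $\mathsf{CLS}$~\cite{FGHS}. The problem is complete for this class in congestion games~\cite{BR21}, and even in network congestion and network coordination games~\cite{APY}. These results concern succinct games and polynomial-time reductions. A reduction that gives the right exponent must be much more economical: it has to spend $1+o(1)$ players per bit that it stores.

\subsection{Congestion games}

As in~\cite{BR20}, the hard games can be presented as congestion games in which each party knows the costs of the facilities available to it. Both tight randomized bounds carry over (Corollary~\ref{cor:cong}).

\subsection{Techniques}

For binary-action games we keep the outline of~\cite{BR20}: hide a long line, and design a potential whose equilibria reveal the end of the line. The main difficulty is to exclude mixed equilibria elsewhere. In~\cite{BR20} each coordinate of a continuous landscape is the average action of a large team, which makes mixed strategies nearly deterministic but squares the number of players.

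\subsubsection*{The potential function}
We use one player per bit, and let the line be an induced path in the hypercube. A product distribution that is almost entirely on such a path is concentrated near a single edge. This makes equilibria near the line easy to analyze.

A few extra players eliminate the equilibria far from the line. Each penalty for leaving the line is turned on by a \emph{switch} player, who prefers to turn it off except near the origin. With all switches off, the only remaining force pulls to the origin. A \emph{latch} player can hold the switches on, and is willing to do so only near the line. Between these two regimes there is a saddle, at which the latch is engaged with small probability. There we reverse the slope of the line, so that it too leads back to the origin. This reversal plays the role of the backward flow around the line in~\cite{HPV,HY,BR20}.

\subsubsection*{Communication complexity}
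As in~\cite{BR17,BDN,BR20}, players report local information and pay for false reports. As in~\cite{BR20}, we keep several reports, so that one can change while another is in use. A term of the potential can be hidden from a party if it does not depend on the actions of that party's players. We therefore store the position on the line in an erasure code, from which it can be read without any one of the $k$ teams. The code has rate $1-1/k$, and the resulting problem is a $k$-party number-on-forehead problem.

\subsubsection*{Two-player games}
With two players no geometry is needed. The players choose nodes of a graph, and are paid for choosing consecutive nodes, more so if these are further along. The \emph{earliest} node in the support of an equilibrium must then point to a solution. This gives a reduction from pebbling problems with only a constant-factor loss in size. The upper bound is Aldous's sampling method~\cite{Ald}, together with a step that removes all dependence on the precision of the payoffs.

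\subsection*{Open problems}

\begin{oq}
Does Nash equilibrium in binary-action potential games with $\poly(n)$-bit payoffs require $2^{n/2-o(n)}$ communication among $n$ separate parties?
\end{oq}

Local search on the hypercube takes only $\tilde O(2^{n/3})$ quantum queries~\cite{Aar}. Any improvement of our exponent $1/3$ therefore needs an argument that fails for quantum protocols. For interactive number-on-forehead protocols, such arguments have only begun to appear~\cite{WWY}. We also leave open the \emph{deterministic} two-party exponent for binary-action games, which lies between $1/4$ and $1/2$.

\subsubsection*{Roadmap}
Section~\ref{sec:pre} introduces the problems from which we reduce. Section~\ref{sec:embed} turns a line into a potential with a unique equilibrium. Section~\ref{sec:qc} deduces the query bound, Section~\ref{sec:cc} proves the communication bounds, and Section~\ref{sec:cong} treats congestion games.

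\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$. For $x,v\in\bits^m$, the Hamming distance is $|x-v|$. The point $v^i$ is $v$ with coordinate $i$ flipped, and $v^{ij}=(v^i)^j$. A set $P\subseteq\bits^m$ is an \emph{induced path} if the subgraph of the hypercube that it induces is a path. Logarithms are binary, and $\tilde O(f)$ and $\tilde\Theta(f)$ hide factors polylogarithmic in $f$.

Protocols use a shared blackboard. $CC$ denotes worst-case communication with public coins and error at most $1/3$.

\subsection{Potential games}
A game is a \emph{potential game} with potential $\phi$ if, for every player $i$, the function $u_i-\phi$ does not depend on the action of $i$. A mixed profile is an \emph{$\epsilon$-well-supported equilibrium} ($\epsilon$-WSNE) if every action played with positive probability earns within $\epsilon$ of a best reply. This notion depends only on $\phi$. Our hard games have integer payoffs, and we analyze all their $1$-WSNE. These include all Nash equilibria.

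\subsection{The End-of-Line problem}\label{sec:eol}

In the $k$-party \emph{number-on-forehead} model the input is $(y^1,\dots,y^k)$, and party $j$ sees everything except $y^j$. For $k=2$ this is the usual two-party model.

Consider a $k\times W$ Boolean matrix whose $j$-th row is hidden from party $j$, and let $b_t$ be the AND of column $t$. \emph{Generalized inner product} asks for $b_1\oplus\dots\oplus b_W$. \emph{Unique disjointness} asks for $\sum_tb_t$ under the promise that this sum is $0$ or $1$. We denote its randomized complexity by $U_k(W)$.

\begin{theorem}\label{theo:known}
Generalized inner product has randomized complexity $\Omega(W/4^k)$ \textup{\cite{BNS}}. Moreover, $U_2(W)=\Omega(W)$ \textup{\cite{KS,Raz}} and $U_k(W)=\Omega(\sqrt W/(2^kk))$ \textup{\cite{She}}.
\end{theorem}

\paragraph{The gadget}
We use the quadratic character gadget of~\cite{FKN}; see also~\cite{GP}. Fix a prime field $\F$ of size $2^{O(k)}$ and a non-square $\nu\in\F$ such that $\nu+1,\dots,\nu+k$ are nonzero squares. These exist because the number of such $\nu$ is $|\F|/2^{k+1}\pm O(k\sqrt{|\F|})$~\cite{Per}.

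For $y\in\F^k$, let $g(y)=1$ if $\sum_jy^j$ is a non-square, and $g(y)=0$ otherwise. Let $\mu_1$ be the uniform distribution on tuples whose sum is a non-square, and $\mu_0$ the uniform distribution on tuples whose sum is a nonzero square.

\begin{fact}\label{fact:gadget}
Let $b$ be the AND of bits $a_1,\dots,a_k$. For each of the four expressions $\beta\in\{0,1,b,1-b\}$, one can sample $y\sim\mu_\beta$ so that $y^j$ depends only on $a_j$ and public coins.
\end{fact}
\begin{proof}
The constants need only public coins. The entries of $(\nu+1-a_1,1-a_2,\dots,1-a_k)$ sum to a non-square if $b=1$, and to a nonzero square if $b=0$. Multiply this tuple by a random nonzero square (for $\beta=b$) or by a random non-square (for $\beta=1-b$). Then add a random tuple with sum zero.
\end{proof}

\paragraph{The graph}
Let $d\ge2$ and $L\ge1$. The graph is a chain of $L$ butterflies. Its vertices are the pairs $(t,w)$ with \emph{layer} $t\in\{0,\dots,dL\}$ and $w\in\bits^d$. For $t<dL$ there are edges from $(t,w)$ to $(t+1,w)$ and to $(t+1,w^{i})$, where $i=1+(t\bmod d)$. Every vertex meets at most four edges. A \emph{line} is a directed path from $(0,0^d)$ to the last layer.

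In the number-on-forehead problem $\eol_k(d,L)$, each edge $e$ carries a tuple $y_e\in\F^k$, and $y^j=(y_e^j)_e$ is hidden from party $j$. It is promised that $\{e:g(y_e)=1\}$ is the edge set of a line. All parties must learn its last vertex.

\begin{theorem}\label{theo:eol}
$CC(\eol_k(d,L))=\Omega\big(\min\{L/4^k,\ U_k(2^d-1)\}\big)$, with an absolute implied constant.
\end{theorem}

The short proof is in Appendix~\ref{ap:eol}. It adds a parity step to the reduction of G\"o\"os and Pitassi~\cite{GP}, so that hardness holds under the promise of a single line.

\subsection{The pebbling problem}\label{sec:peb}
Fix a directed acyclic graph with a single sink, and a function $g':\Sigma\times\Sigma\to\bits$. For every vertex $v$, Alice holds $x_v\in\Sigma$ and Bob holds $y_v\in\Sigma$. Call $v$ \emph{active} if $g'(x_v,y_v)=0$. The task is to report that the sink is inactive, or to find an active vertex with no active in-neighbor.

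\begin{theorem}\label{theo:peb}
For every $M$ there are pebbling problems on $O(M)$ vertices with
\begin{enumerate}
\item[(a)] constant in-degree, constant $|\Sigma|$, and randomized complexity $\Omega(\sqrt M)$ \textup{\cite{GP}};
\item[(b)] in-degree at most $2$, $|\Sigma|=O(\log M)$, and deterministic complexity $\Omega(M/\log M)$ \textup{\cite{dR,PTC}}.
\end{enumerate}
\end{theorem}

Part (a) builds on~\cite{HN}. For part (b), Theorem~1.1 and Lemma~1.4 of~\cite{dR} show that the deterministic complexity is at least the reversible pebbling price $\pi$ of the graph, provided that $g'$ has rank at least a large constant times $M/\pi$. Apply this to the equality function and the graphs of~\cite{PTC}, for which $\pi=\Omega(M/\log M)$.

\section{Embedding a Line with One Player per Bit}\label{sec:embed}

We describe the line as the intersection of several sets, so that each party can later be kept ignorant of one of them.

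\begin{definition}[Tested line]\label{def:line}
A \emph{tested line} in $\bits^m$ consists of a set $Z\subseteq\bits^m$, an \emph{origin} $o$, a \emph{clock} $\tau:Z\to\{0,\dots,T\}$, and $k\ge0$ \emph{tests} $V_1,\dots,V_k:\bits^m\to\bits$, such that:
\begin{enumerate}
\item[(i)] The set $P=\{x\in Z:V_j(x)=0\text{ for all }j\}$ is an induced path with at least one edge, and it starts at $o$. The clock satisfies $\tau(o)=0$ and increases strictly along $P$.
\item[(ii)] Each test $V_j$ has a \emph{guard}: a coordinate such that setting it to $0$ makes $V_j$ vanish and leaves the other tests unchanged.
\end{enumerate}
\end{definition}

\subsection{The potential function}
There are $m+k+2$ players with actions in $\bits$: the \emph{point players} $x_1,\dots,x_m$, the \emph{switches} $z_0,\dots,z_k$, and the \emph{latch} $\lambda$. Set
\[
\alpha=14(k+2)m,\qquad D=3\alpha T,\qquad B=10^4D,\qquad K=4000(k+1)B,\qquad \Lambda=20K.
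\]
The attraction to the origin is $h(x)=2-6|x-o|$. The penalties $c_j$ and the reward $G$ of the latch are
\[
c_0(x)=\begin{cases}\alpha\tau(x)&x\in Z\\ B&x\notin Z,\end{cases}\qquad
c_j(x)=KV_j(x)\ \ (j\in[k]),\qquad
G(x)=\begin{cases}10D+2\alpha\tau(x)&x\in Z\\ 10D-B&x\notin Z.\end{cases}
\]
The potential, which the players wish to increase, is
\begin{equation}\label{eq:phi}
\phi(x,z,\lambda)=h(x)+\sum_{j=0}^kz_j\big(h(x)-c_j(x)\big)+\lambda\Big(G(x)-\Lambda\sum_{j=0}^k(1-z_j)\Big).
\end{equation}
Its values are integers of magnitude $O((k+1)^3mT)$.

\begin{proposition}\label{pro:embed}
For every tested line, a game with potential \eqref{eq:phi} has exactly one $1$-WSNE. It is the pure profile in which $x$ is the last point of $P$ and $z_0=\dots=z_k=\lambda=1$.
\end{proposition}

\subsection{Mixed strategies near a path}

In this subsection $x\in\bits^m$ is a random point with independent coordinates. We say that $x$ is an \emph{equilibrium for the cost $F$} if its distribution is an exact Nash equilibrium of the game in which all $m$ players minimize $F:\bits^m\to\mathbb R$.

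The first lemma bounds the cost of an equilibrium near a cheap subcube, however large the costs are elsewhere.

\begin{lemma}\label{lem:subcube}
Let $x$ be an equilibrium for a cost $F\ge0$. Let $v\in\bits^m$ and $I\subseteq[m]$ satisfy $\sum_{i\in I}\Pr[x_i\ne v_i]\le\frac12$. If $F\le M$ at all points that agree with $v$ on $I$, then $\Ex F\le2M$.
\end{lemma}
\begin{proof}
Every action in a player's support has expected cost $\Ex F$. Thus $\Ex[F\cdot\one_{x_i\ne v_i}]=\Pr[x_i\ne v_i]\,\Ex F$. Taking expectations in the pointwise inequality $F\le M+F\sum_{i\in I}\one_{x_i\neq v_i}$ gives $\Ex F\le M+\frac12\Ex F$.
\end{proof}

The second lemma uses only independence.

\begin{lemma}\label{lem:product}
Let $P$ be an induced path with at least one edge, and suppose that $\Pr[x\notin P]\le\frac1{256}$. Let $v$ be a most likely value of $x$, and let $q_i=\Pr[x_i\ne v_i]\le\frac12$. Then $\Pr[x=v]\ge\frac1{16}$, and there is a coordinate $j$ with $v,v^j\in P$ and $\sum_{i\ne j}q_i\le\frac12$.
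\end{lemma}
\begin{proof}
Since $1-q\ge4^{-q}$ on $[0,\frac12]$, we have $\prod_{i\in I}(1-q_i)\ge\frac1{16}$ whenever $\sum_{i\in I}q_i\le2$.

Suppose that $\sum_iq_i>2$, and choose $I$ with $\frac32\le\sum_{i\in I}q_i\le2$. Condition on the coordinates outside $I$, and let $u$ be the point that has these values outside $I$ and agrees with $v$ on $I$. The conditional probability of $u$ is at least $\frac1{16}$, and that of $u^i$ is at least $q_i/16$ for each $i\in I$. Either $u\notin P$, or at most two of the points $u^i$ lie in $P$. In both cases $x\notin P$ with conditional probability at least $(\frac32-1)/16$, a contradiction.

Hence $\sum_iq_i\le2$ and $\Pr[x=v]\ge\frac1{16}$, so $v\in P$. Let $J=\{i:v^i\in P\}$, a set of size one or two. Since $\Pr[x=v^i]\ge q_i/16$, we have $\sum_{i\notin J}q_i\le\frac1{16}$. This finishes the proof if $|J|=1$. Otherwise write $J=\{i,j\}$ with $q_i\le q_j$. A path contains no four-cycle, so $v^{ij}\notin P$. Therefore $q_iq_j/16\le\frac1{256}$, which gives $q_i\le\frac14$.
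\end{proof}

\begin{lemma}\label{lem:path}
Let $P$ be an induced path with at least one edge. Suppose that $0\le F\le M$ on $P$ and $F>32M$ outside $P$. Let $x$ be an equilibrium for $F$ with $\Pr[x\notin P]\le\frac1{256}$. Then:
\begin{enumerate}
\item[(a)] $\Ex F\le2M$.
\item[(b)] If $F$ is strictly monotone along $P$, then $x$ is surely the cheaper endpoint of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $v$ and $q$ from Lemma~\ref{lem:product}. Part (a) is Lemma~\ref{lem:subcube}, applied to the edge found there.

For (b), if $q_i>0$ then
\[
2M\ge\Ex F=\Ex[F\mid x_i\ne v_i]\ge F(v^i)/16,
\]
so $v^i\in P$. Thus only the players leading from $v$ to its neighbors on $P$ can randomize. Let $v^i$ be the costlier neighbor and $v^j$ the cheaper one, when they exist. We have $F(v^i)>F(v)$. If both neighbors exist, then also $F(v^{ij})>F(v^j)$, because $v^{ij}\notin P$. So player $i$ strictly prefers $v_i$, and $q_i=0$.

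If $v^j$ existed, player $j$ would now strictly prefer to flip, contradicting $q_j\le\frac12$. Hence $v$ is the cheaper endpoint and nobody randomizes.
\end{proof}

\subsection{Equilibrium analysis}

\begin{proof}[Proof of Proposition~\ref{pro:embed}]
An equilibrium exists, so it suffices to show that every $1$-WSNE is the stated profile. Fix a $1$-WSNE. Let $x$ be its random point, and let $\oz_j$ and $\ol$ be the probabilities that $z_j=1$ and $\lambda=1$. For switch $j$ and for the latch, the advantage of action $1$ over action $0$ is, respectively,
\[
\Gamma_j=\Ex h-\Ex c_j+\Lambda\ol,\qquad\qquad \Gamma_*=\Ex G-\Lambda\sum_{j=0}^k(1-\oz_j).
\]
Action $1$ is used only if its advantage is at least $-1$. Action $0$ is used only if this advantage is at most $1$. We record one consequence:
\begin{equation}\label{eq:origin}
\text{if $x=o$ surely, then $\oz_0=\dots=\oz_k=\ol=1$.}
\end{equation}
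Indeed, in that case $\Gamma_j\ge2$ for all $j$, and then $\Gamma_*=10D$.

For each point player $i$ there is a charge $\delta_i\in[-1,1]$ on the action $1-o_i$ that makes her strategy an exact best reply. Average \eqref{eq:phi} over $z$ and $\lambda$, include these charges, and drop constants. We find that $x$ is an equilibrium for the cost
\begin{equation}\label{eq:F}
F(x)=\rho(x)+K\sum_{j=1}^k\oz_jV_j(x)+
\begin{cases}(\oz_0-2\ol)\,\alpha\tau(x)&x\in Z\\ (\oz_0+\ol)B&x\notin Z,\end{cases}
\end{equation}
where $\rho(x)=\sum_i\big(6+6\sum_{j=0}^k\oz_j+\delta_i\big)|x_i-o_i|$. Note that $5|x-o|\le\rho(x)\le\alpha/2$.

\paragraph{Step 1: $\ol>0$.}
Suppose that $\ol=0$. Then $F(x)\ge5|x-o|$ and $F(o)=0$. If every $\oz_j$ is zero, then $F=\rho$, and each point player strictly prefers $o_i$. Otherwise $\Gamma_j\ge-1$ for some $j$. This gives $\Ex h\ge-1$, that is, $\Ex|x-o|\le\frac12$. Lemma~\ref{lem:subcube} with $v=o$, $I=[m]$ and $M=0$ then yields $\Ex F=0$. In both cases $x=o$ surely, contradicting \eqref{eq:origin}.

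\paragraph{Step 2: $x$ is near the line.}
By Step 1, $\Gamma_*\ge-1$. Since $\Ex G\le11D-B\Pr[x\notin Z]$, we get
\[
B\Pr[x\notin Z]+\Lambda\sum_{j=0}^k(1-\oz_j)\le12D.
\]
So $\Pr[x\notin Z]\le0.0012$, and $\oz_j\ge0.9$ for all $j$.

By deviating to $0$, the guard of $V_j$ saves $K\oz_j\Ex V_j$ and does not affect the other tests. The remaining terms of \eqref{eq:F} sum to a value in $[-D,2B+D]$, so they rise by at most $3B$. Hence $\Ex V_j\le3B/(0.9K)\le0.001/(k+1)$. Altogether, $\Pr[x\notin P]\le0.0022<\frac1{256}$.

\paragraph{Step 3: $\Ex G>1$.}
The shifted cost $F+D$ lies in $[0,2D]$ on $P$. Outside $P$ it is at least $0.9B>64D$. So Lemma~\ref{lem:path} applies to it with $M=2D$. Part (a) gives $0.9B\Pr[x\notin P]\le4D$, and therefore
\[
\Ex G\ge10D-B\Pr[x\notin Z]\ge5D>1.
\]

\paragraph{Step 4: all switches are on.}
Suppose that $\oz_j<1$ for some $j$. Then $\Gamma_j\le1$, so $\Lambda\ol\le1+6m+K\le2K$ and $\ol\le0.1$. Thus $\oz_0-2\ol\ge0.7$. Each step along $P$ raises the last term of \eqref{eq:F} by at least $0.7\alpha$, and changes $\rho$ by at most $\alpha/2$. So $F$ is strictly increasing along $P$. By Lemma~\ref{lem:path}(b), $x=o$ surely, contradicting \eqref{eq:origin}.

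\medskip
Steps 3 and 4 give $\Gamma_*=\Ex G>1$, so $\ol=1$. On $P$ we now have $F=\rho-\alpha\tau$, which is strictly decreasing. By Lemma~\ref{lem:path}(b), $x$ is the last point of $P$.
\end{proof}

\section{Query Complexity Bounds}\label{sec:qc}

A \emph{payoff query} returns the utility of a player at a pure profile. In this model we need no tests.

\begin{corollary}\label{cor:query}
The randomized query complexity of finding a (possibly mixed) Nash equilibrium in $n$-player binary-action potential games is $\Omega(2^{n/2}/\sqrt n)$ and $\tilde O(2^{n/2})$. The lower bound holds for identical-interest games with a unique equilibrium.
\end{corollary}

\begin{proof}
Take an instance of $\eol_2(d,L)$ with $L=2^d$, and let $(t,w(t))$ be the vertices of its line. The $c$-dimensional hypercube contains an induced path with $\Omega(2^c)$ vertices~\cite{AK}. So we can fix an induced path $\gamma_0,\dots,\gamma_{dL-1}$ in dimension $\log(dL)+O(1)$. Let
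\[
Z=P=\big\{(\gamma_t,w):\ 0\le t<dL,\ w\in\{w(t),w(t+1)\}\big\}.
\]
Consecutive layers can flip only different coordinates of $w$. Hence $w(t+1)$ is the only common element of $\{w(t),w(t+1)\}$ and $\{w(t+1),w(t+2)\}$. It follows that $P$ is an induced path from $o=(\gamma_0,0^d)$. Set $\tau(\gamma_t,w)=2t$ if $w=w(t)$, and $\tau(\gamma_t,w)=2t+1$ otherwise. This is a tested line with $k=0$.

Give all players the utility \eqref{eq:phi}. There are $2d+\log d+O(1)$ players. Take the largest $d$ for which this is at most $n$, and pad with coordinates that are zero on $P$. By Proposition~\ref{pro:embed}, the unique equilibrium reveals $w(dL)$.

A payoff at $x=(\gamma_t,w)$ is determined by the edges leaving $(t,w)$ and those entering $(t+1,w)$. So two parties can answer any query with $O(1)$ bits. By Theorems~\ref{theo:known} and~\ref{theo:eol}, the number of queries is $\Omega(2^d)=\Omega(2^{n/2}/\sqrt n)$.

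For the upper bound, a difference of potential values is a sum of at most $n$ differences of utilities. Aldous's algorithm~\cite{Ald} finds a local maximum of the potential with $\tilde O(2^{n/2})$ evaluations.
\end{proof}

\section{Communication Complexity Bounds}\label{sec:cc}

In each of the following problems the input is promised to be a potential game, and the goal is a (possibly mixed) Nash equilibrium. The first two are the problems of~\cite{BR20}.

\paragraph{Two-player games} In $\textsc{2-Nash-Potential}(N)$, Alice holds $u_A$ and Bob holds $u_B$, both real $N\times N$ matrices.

\paragraph{Binary-action games} In $\textsc{Multiplayer-Nash-Potential}(n)$, where $n$ is even, Alice holds $u_1,\dots,u_{n/2}$ and Bob holds $u_{n/2+1},\dots,u_n$, with $u_i:\bits^n\to\mathbb R$. In $\textsc{Multiparty-Nash-Potential}(n)$ there are $n$ parties, and party $i$ holds $u_i$.

\medskip
Our lower bounds hold even if each party only has to output the strategies of its own players.

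\begin{theorem}\label{theo:2p}
$\Omega(\sqrt N)\le CC(\textsc{2-Nash-Potential}(N))\le O(\sqrt N\log N)$. The deterministic complexity is $\Omega(N/\log^4N)$ and $O(N\log N)$. The lower bounds hold for integer payoffs of magnitude $O(N^3)$, and also for correlated equilibrium.
\end{theorem}

\begin{theorem}\label{theo:np}
$2^{n/4}/\poly(n)\le CC(\textsc{Multiplayer-Nash-Potential}(n))\le O(n2^{n/4})$.
\end{theorem}

\begin{theorem}\label{theo:nparty}
$CC(\textsc{Multiparty-Nash-Potential}(n))\ge2^{n/3-O(n^{2/3})}$. If $U_k(W)\ge W^{1-o(1)}$ for every fixed $k$, the lower bound improves to $2^{n/2-o(n)}$. For payoffs of $\poly(n)$ bits, $\tilde O(2^{n/2})$ bits of communication suffice.
\end{theorem}

The hard games in the last two theorems have a unique equilibrium and integer payoffs of $O(n)$ bits.

\subsection{$n$-player hardness}\label{sec:npl}

Both lower bounds follow from one reduction. Split the $n$ players into $k\ge2$ \emph{teams}, each of size at least $\lfloor n/k\rfloor$. Team indices are taken modulo $k$.

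\begin{proposition}\label{pro:red}
There is an absolute constant $c$ such that the following holds whenever
\[
d+\log L\le(1-1/k)\,n-c\,(k^2+k\log n).
\]
Given an instance of $\eol_k(d,L)$, and after $O(k^2)$ bits of communication, the parties can define an $n$-player binary-action potential game in which party $j$ knows the utilities of team $j$. The payoffs are integers of magnitude $L\cdot\poly(n)$. The game has a unique $1$-WSNE, which is pure and determines the end of the line.
\end{proposition}

We will build a tested line in which $Z$, $\tau$ and $o$ are public. The test $V_j$ will depend on the input only through $y^j$, and will not depend on the actions of team $j$. A point $x$ consists of a \emph{position}, three \emph{slots}, and $k$ guard bits.

\subsubsection{Local information and its reporting}

\paragraph{Positions}
Label the vertex $v=(t,w)$ by the Gray code of $t$ followed by $w$. The labels of adjacent vertices then differ in at most two bits. Pad the label with zeros and cut it into $k-1$ \emph{registers} of
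\[
r=\Big\lceil\frac{d+\lceil\log(dL+1)\rceil}{k-1}\Big\rceil
\]
bits each. Append their bitwise XOR as register $k$, and call the result $C(v)\in\bits^{kr}$. Any $k-1$ registers of $C(v)$ determine $v$. The position is a string in $\bits^{kr}$, and its register $j$ is played by team $j$.

\paragraph{Hints}
For an edge $e=(v,v')$, let $J(e)$ be the set of coordinates in which $C(v)$ and $C(v')$ differ. Then $|J(e)|\le4$. Let $J(v)$ be the union of the sets $J(e)$ over the edges at $v$. The \emph{hint} of $v$ lists $J(v)$ and the values of $C(v)$ on it. It has $O(\log n)$ bits.

To \emph{decode a hint without register $j$}, overwrite the listed coordinates of the position with the listed values. Then return the vertex, if there is one, whose codeword agrees with the result outside register $j$. This procedure never reads register $j$. If the position agrees with $C(v)$ outside $J(v)$, then the hint of $v$ decodes to $v$, for every $j$.

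\paragraph{Records and slots}
A \emph{report} $\xi$ at $v$ assigns a tuple $\xi_e\in\F^k$ to each edge $e$ at $v$. It is \emph{true} if $\xi_e=y_e$ for all these edges. The \emph{record} of $(v,\xi)$ consists of $k$ \emph{fields}. Field $j$ contains the hint of $v$ followed by the values $\xi^j_e$, padded to a fixed length $b=O(k+\log n)$.

A slot has room for one record, and uses two coordinates per bit: $10$ and $01$ are the two values, and $00$ is a blank. Writing or erasing a bit flips one coordinate. Records are written from left to right and erased from right to left. So a field contains reported values only when its hint is complete. A slot is \emph{full} if it holds an entire record.

The slots are numbered modulo $3$. Field $j$ of each slot, and the guard bit $s_j$, are played by team $j+1$.

\subsubsection{The line}

Let $e=(v,v')$ be an edge from layer $t$. Let $\xi$ and $\xi'$ be any reports at $v$ and $v'$ with $g(\xi_e)=g(\xi'_e)=1$. The \emph{segment} of $(e,\xi,\xi')$ is the following walk in the hypercube, along which all guards equal $1$. It starts with position $C(v)$, with the record of $(v,\xi)$ in slot $t$, and with the other slots blank. It then proceeds in three phases.
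\begin{enumerate}
\item Write the record of $(v',\xi')$ in slot $t+1$.
\item Flip the coordinates of $J(e)$ in increasing order, moving the position to $C(v')$.
\item Erase slot $t$.
\end{enumerate}
A segment has at most $Q=2kb+4$ steps, and each of its points has a full slot.

Let $Z$ be the set of points of all segments. For $x\in Z$, let $\tau(x)$ be the least value of $Qt+i$ such that some segment from layer $t$ reaches $x$ after $i$ steps. Neither $Z$ nor $\tau$ depends on the input, and $\tau\le T:=QdL$.

Set $V_j(x)=1$ if $s_j=1$ and, in some slot, field $j$ satisfies both of the following conditions:
\begin{itemize}
\item it holds a complete hint, which decodes without register $j$ to a vertex $v$;
\item one of its written bits of reported values disagrees with the true values $y_e^j$ of the edges at $v$.
\end{itemize}
Otherwise set $V_j(x)=0$. Then $s_j$ is a guard for $V_j$. The test depends on the input only through $y^j$, and it reads no action of team $j$.

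Let $v_0,\dots,v_{dL}$ be the hidden line. The segments of its edges with true reports join into one walk, which we call the \emph{true walk}. Let $o$ be its first point. The parties make $o$ public by announcing the true report at $v_0$, which takes $O(k^2)$ bits.

\begin{lemma}\label{lem:tested}
$(Z,o,\tau,V_1,\dots,V_k)$ is a tested line, and its path $P$ is the true walk.
\end{lemma}

\begin{proof}
\emph{The points that pass the tests.} Let $x$ be reached after $i$ steps of the segment of $(e,\xi,\xi')$, where $e=(v,v')$. Its position agrees with both $C(v)$ and $C(v')$ outside $J(e)\subseteq J(v)\cap J(v')$. So every complete hint in $x$ decodes to the vertex for which it was written. Hence all tests vanish at $x$ if and only if all its written bits of reported values are true.

In that case the full slot shows that $g(y_e)=1$, so $e$ is on the line. Moreover, $x$ is also reached after $i$ steps of the segment of $e$ with true reports. Conversely, the points of the true walk lie in $Z$ and pass all tests. So $P$ is the set of points of the true walk.

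\emph{The walk is an induced path.} Define \emph{stretch} $t$ to be the part of the true walk during which the record of $v_t$ is completely written. It consists of phases 2 and 3 of the segment entering $v_t$, and phases 1 and 2 of the segment leaving $v_t$, where these segments exist. The stretches cover the walk.

Suppose that the points $x,x'$ visited at two different times satisfy $|x-x'|\le1$. Some slot is full in both, since otherwise they would differ in two slots. Different full slots differ in at least two coordinates, so this slot holds the same record in both points. The two positions agree outside some register $j$. Decoding the common hint without register $j$ therefore gives the same vertex $v_t$ for both. So the two times lie in the same stretch.

Within stretch $t$, slot $t-1$ is erased and slot $t+1$ is written, so no coordinate of a slot is flipped twice. A coordinate of the position may be flipped twice, but then all this erasing and writing happens between its two flips. Since $|x-x'|\le1$, no coordinate is flipped twice between our two times. The times are therefore consecutive. This shows that the walk is an induced path.

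\emph{The clock.} By the first part, each pair $(t,i)$ that enters the definition of $\tau(x)$, for $x\in P$, describes a visit of the true walk to $x$. By the second part there is only one visit. So $\tau(o)=0$, and $\tau=Qt+i$ after step $i\ge1$ of the true segment from layer $t$. This is strictly increasing along $P$.
\end{proof}

\subsubsection{Utilities}

\begin{proof}[Proof of Proposition~\ref{pro:red}]
Let $\phi$ be the potential \eqref{eq:phi} of this tested line. For $j\in[k]$, put the switch $z_j$ in team $j+1$. Put $z_0$ and the latch in team $1$. Each team needs at most $r+6b+4$ players, and this is at most $\lfloor n/k\rfloor$ if $c$ is large enough. The remaining players become point players whose coordinate is zero throughout $Z$.

Give every player of team $j$ the utility
\[
\phi(x,z,\lambda)+Kz_jV_j(x).
\]
The added term does not depend on the actions of team $j$, so the game has potential $\phi$. This term also cancels the only part of $\phi$ that party $j$ cannot compute. So party $j$ knows the utilities of its team. The payoffs have magnitude $O(k^3nT)=L\cdot\poly(n)$. By Proposition~\ref{pro:embed}, the unique $1$-WSNE is pure and has position $C(v_{dL})$.
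\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{theo:np} and~\ref{theo:nparty}]
The $k$ parties can simulate a protocol for this game, each acting for its own team, and then announce their players' actions. So the protocol costs at least $CC(\eol_k(d,L))-O(k^2+n)$ bits. We bound this by Theorems~\ref{theo:known} and~\ref{theo:eol}.

For Theorem~\ref{theo:np}, take $k=2$, $L=2^d$ and $d=n/4-O(\log n)$. The bound is $\Omega(2^d)$.

For Theorem~\ref{theo:nparty}, take $k=\lceil n^{1/3}\rceil$, an even $d=2n/3-O(n^{2/3})$, and $L=2^{d/2}$. The bound is $2^{d/2-O(k)}=2^{n/3-O(n^{2/3})}$.

Finally, suppose that $U_k(W)\ge W^{1-o(1)}$ for every fixed $k$. Taking $L=2^d$ gives the bound $2^{(1-1/k)n/2-o(n)}$ for every fixed $k$, and hence $2^{n/2-o(n)}$.
\end{proof}

\begin{remark}\label{rem:eps}
Let payoffs lie in $[0,1]$, and let $\epsilon\le n^{-c'}$ for a large constant $c'$. Taking $k=2$ and $L=2^d=\min\{2^{n/4},1/\epsilon\}/\poly(n)$ in Proposition~\ref{pro:red}, and rescaling, shows that an $\epsilon$-WSNE requires $\Omega(L)$ bits. Conversely, the potential varies by at most $n$, so there can be at most $n/\epsilon$ successive improvements of size $\epsilon$. With Theorem~\ref{theo:np}, the two-party complexity of $\epsilon$-WSNE is therefore $\min\{2^{n/4},1/\epsilon\}$ up to $\poly(n)$ factors.
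\end{remark}

\subsection{Two-player hardness}\label{sec:2pl}

We reduce from a pebbling problem with sink $o$ and constant in-degree at most $\Delta$. We first define a game as if the input were public, and then add reports.

\paragraph{Nodes}
A \emph{link} is a pair $(v,u)$ in which $u$ is an in-neighbor of $v$. A \emph{node} is a vertex or a link. Let $R$ be the number of nodes. List the vertices in reverse topological order, and put the links $(v,\cdot)$ immediately after $v$. This gives distinct ranks in $[R]$, with $\rk(v)<\rk(v,u)<\rk(u)$.

Define a partial successor function as follows:
\begin{itemize}
\item $\nxt(v)=(v,u)$ if $v$ is active and $u$ is its first active in-neighbor;
\item $\nxt(v,u)=u$ if $u$ is active.
\end{itemize}
Successors have larger rank. If a link is the successor of some node, it has a successor itself. Hence \emph{a successor that has no successor is an active vertex with no active in-neighbor}, and so it solves the pebbling problem.

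The parties start by exchanging their inputs at $o$ and its in-neighbors. If $\nxt(o)$ is undefined, they are done. Assume from now on that it is defined.

\paragraph{The base game}
Alice chooses a vertex $a$ and Bob chooses a link $b$. With $H=7R^2$, both receive
\[
\Phi(a,b)=2\cdot\one_{a=o}+H\rk(a)\,\one_{\nxt(a)=b}+H\rk(b)\,\one_{\nxt(b)=a}.
\]
We call the sum of the last two terms the \emph{bonus}.

Call a pair $(A',B')$ of nonempty sets of actions \emph{justified} if every action in either set is within $1$ of a best reply to some distribution on the other set. The supports of a $1$-WSNE form a justified pair. So do the supports of the two marginals of a correlated equilibrium.

\begin{lemma}\label{lem:lowest}
Let $(A',B')$ be justified in the base game, and let $c$ be the node of least rank in $A'\cup B'$. Then $\nxt(c)$ is defined and solves the pebbling problem.
\end{lemma}

\begin{proof}
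Call a node \emph{live} if it has a successor or is a successor. Against any distribution on live nodes, the other player can earn at least $H/R=7R$, by playing a successor or a predecessor of the most likely node.

A vertex that is not live differs from $o$ and always earns $0$, while $o$ earns at least $2$. So all nodes of $A'$ are live. A link that is not live earns at most $2<7R-1$. So all nodes of $B'$ are live too.

Let $\beta$ be a distribution that justifies $c$. Then $c$ earns at least $7R-1$ against $\beta$, so its expected bonus is at least $7R-3$. By the choice of $c$, no predecessor of $c$ is in the support of $\beta$. Hence $c'=\nxt(c)$ is defined, and the expected bonus equals $H\rk(c)\beta(c')$. It follows that
\[
H\beta(c')\ge(7R-3)/R\ge4.
\]

Suppose that $c''=\nxt(c')$ is defined. It is an action of the same player as $c$. Its expected bonus is at least $H\rk(c')\beta(c')$, which exceeds that of $c$ by at least $4$. Changing from $c$ to $c''$ loses at most $2$ in the first term of $\Phi$, so it gains more than $1$ overall. This is a contradiction. So $c'$ has no successor.
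\end{proof}

\paragraph{Actions and utilities}
In the actual game, Alice chooses a vertex $v$ and reports her inputs at $v$ and its in-neighbors. Bob chooses a link $(v,u)$ and reports his inputs at $v$ and its in-neighbors.

These reports suffice to evaluate $\Phi$. The event $\nxt(a)=b$ is possible only if $b=(a,u)$ for some $u$, and then both reports cover $a$ and its in-neighbors. The event $\nxt(b)=a$ is possible only if $b=(v,a)$ for some $v$, and then both reports cover $a$. Let $\hat\Phi\in[0,HR+2]$ be the value computed from the reports. It is a public function of the two actions. Set
\[
u_A=\hat\Phi-(HR+4)\,\one_{\text{Alice's report is false}},\qquad
u_B=\hat\Phi-(HR+4)\,\one_{\text{Bob's report is false}}.
\]
Each party knows its own utility, and $\hat\Phi$ minus both penalties is a potential. Each player has at most $R|\Sigma|^{\Delta+1}$ actions. We pad to $N$ actions with ones that always incur the penalty and have $\hat\Phi=0$.

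\begin{proof}[Proof of the lower bounds in Theorem~\ref{theo:2p}]
A penalized action earns at most $-2$, and a truthful action earns at least $0$. So a justified pair contains only truthful actions, and their nodes form a justified pair of the base game. Given a $1$-WSNE or a correlated equilibrium, each party announces the node of least rank in its support. By Lemma~\ref{lem:lowest}, they then solve the pebbling problem with $O(\log N)$ further bits.

With Theorem~\ref{theo:peb}(a) we can take $M=\Theta(N)$, which gives the randomized bound $\Omega(\sqrt N)$. With Theorem~\ref{theo:peb}(b) we can take $M=\Theta(N/\log^3N)$, which gives the deterministic bound $\Omega(N/\log^4N)$. The payoffs have magnitude $O(R^3)$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{theo:2p}, \ref{theo:np} and~\ref{theo:nparty}]
Consider a two-player game with potential $\phi$, and let $\psi(a)=\max_b\phi(a,b)$. In one \emph{round}, Bob announces a best reply to the current action $a$, and Alice either stops or announces a strictly better action $a'$. If she stops, they have a pure equilibrium. Otherwise $\psi(a')>\psi(a)$. So there are at most $N$ rounds of $O(\log N)$ bits each. This is the deterministic bound already noted in~\cite{BR20}.

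\emph{Comparing potential values.} Fix actions $a_0,b_0$. The matrix
\[
S(a,b)=u(a,b)-u(a,b_0)-u(a_0,b)+u(a_0,b_0)
\]
is the same for $u=u_A$, $u=u_B$ and $u=\phi$, so both parties know it. Up to an additive constant, $\phi(a,b)=S(a,b)+f_A(a)+f_B(b)$, where $f_A(a)=u_A(a,b_0)$ and $f_B(b)=u_B(a_0,b)$.

Alice's preferences against pure actions are given by the signs of the $N^3$ numbers
\[
S(a,b)+f_A(a)-S(a',b)-f_A(a').
\]
Given $S$, the parties agree without communication on one representative function for each of the at most $3^{N^3}$ realizable sign patterns. Alice privately replaces $f_A$ by the representative of her pattern, and Bob does likewise with $f_B$. The new potential, which we again call $\phi$, has the same pure equilibria.

Comparing $\phi(a,b)$ with $\phi(a',b')$ now means comparing a number held by Alice with a number held by Bob. Both numbers lie in a commonly known set of size $2^{O(N^3)}$. The greater-than protocol~\cite{Nis}, applied to their ranks in this set, uses $O(\log N)$ bits and errs with probability at most $N^{-2}$.

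\emph{A good starting point.} Following~\cite{Ald}, sample $\lceil2\sqrt N\rceil$ actions of Alice with public coins. Bob announces a best reply to each. Using $O(\sqrt N)$ comparisons, the parties find the sample with the largest $\psi$. With probability at least $1-e^{-2}$, at most $\sqrt N$ actions have a strictly larger value of $\psi$. In that case $\sqrt N+1$ rounds from this sample reach an equilibrium. The total cost is $O(\sqrt N\log N)$.

\emph{Binary-action games.} Write a profile as $(a,b)\in\bits^{n/2}\times\bits^{n/2}$. By changing one action at a time, Alice can compute every difference $\phi(a,b)-\phi(a',b)$, and Bob can do the same for his half. So they hold a two-player potential game with $N=2^{n/2}$, whose pure equilibria are equilibria of the original game. This gives the bound $O(n2^{n/4})$.

Finally, $n$ parties can run the query algorithm of Corollary~\ref{cor:query}, writing each queried payoff on the blackboard.
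\end{proof}

\section{Congestion Games}\label{sec:cong}

In a congestion game an action is a set of facilities. Each facility contributes to the utility of each of its users an amount that depends only on the number of users. We use the information model of~\cite{BR20}: the action sets are public, and a party knows the functions of the facilities that its players can use.

\begin{corollary}\label{cor:cong}
The randomized two-party communication complexity of Nash equilibrium is $\tilde\Theta(\sqrt N)$ in two-player congestion games with $N$ actions per player and $O(N)$ facilities. It is $\tilde\Theta(2^{n/4})$ in $n$-player binary-action congestion games with $O(2^n)$ facilities and $n/2$ players per party.
\end{corollary}

\begin{proof}
Congestion games are potential games, so the upper bounds apply.

For two players, take the game of Section~\ref{sec:2pl} built from Theorem~\ref{theo:peb}(a). We use the representation of~\cite[Section~6]{BR20}, omitting the facilities that are identically zero. Each action gets a private facility that carries its penalty and, for Alice, the term $2\cdot\one_{a=o}$. Each pair of actions with a nonzero bonus gets a facility that belongs to these two actions only. It pays $0$ to a single user, and the bonus to each of two users. There are $O(N)$ such pairs, because a link can share a bonus with only two vertices, and each node has $O(1)$ possible reports. This reproduces the game, except that Bob loses a term that does not depend on his action.

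For binary actions, take the game of Proposition~\ref{pro:red} with $k=2$. Within each team all players have the same utility. It is the sum of a public function common to both teams and a function of that team's own actions. By~\cite[Section~6]{BR20}, every game of this form is a congestion game with $2^n+2^{n/2+1}$ facilities and the required distribution of information.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{theo:eol}}\label{ap:eol}

For $t\in[L]$ and $u,u'\in\bits^d$, there is a unique directed path from $((t-1)d,u)$ to $(td,u')$. Let $E_t(u,u')$ be its edge set. For a sequence $w=(w_0,\dots,w_L)$, let $E(w)=\bigcup_tE_t(w_{t-1},w_t)$. If $w_0=0^d$, this is a line ending at $w_L$.

For $\sigma\in\bits^d$, let $w\oplus\sigma$ be the sequence with $\sigma$ added to every entry. Its path is the translate by $\sigma$ of the path of $w$. So the $2^d$ sets $E(w\oplus\sigma)$ are pairwise disjoint.

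For an edge set $X$, let $\mu_X$ be the input distribution in which the tuples $y_e$ are independent, with $y_e\sim\mu_1$ for $e\in X$ and $y_e\sim\mu_0$ otherwise.

Let $\Pi$ be a protocol for $\eol_k(d,L)$ of cost $c$. We may run it on inputs that violate the promise, stopping it after $c$ bits. Choose $w$ uniformly subject to $w_0=0^d$, and independently choose a uniform $\sigma\ne0^d$. Define
\[
p=\Pr[\Pi(y)=w_L],\qquad\text{where } y\sim\mu_{E(w)\cup E(w\oplus\sigma)}.
\]
Thus $p$ is the probability that $\Pi$ finds the right end in the presence of a decoy. If $p$ is small, then $\Pi$ detects the decoy. If $p$ is large, then $\Pi$ tells the two paths apart. We show that both tasks are hard.

\paragraph{Case 1: $p\le0.6$.}
We solve unique disjointness with $2^d-1$ columns. With public coins, choose $w$ and a uniform bijection between the columns and the nonzero shifts $\sigma$. Let $b_\sigma$ be the AND of the column matched to $\sigma$. Using Fact~\ref{fact:gadget} independently for each edge, sample $y_e$ from $\mu_1$ if $e\in E(w)$, from $\mu_{b_\sigma}$ if $e\in E(w\oplus\sigma)$ with $\sigma\neq0^d$, and from $\mu_0$ otherwise. Party $j$ can compute everything except $y^j$, so the parties can run $\Pi$.

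If all $b_\sigma$ are zero, the input satisfies the promise, and $\Pi$ outputs $w_L$ with probability at least $2/3$. If exactly one $b_\sigma$ is $1$, its shift is uniform and independent of $w$. Then $\Pi$ outputs $w_L$ with probability $p\le0.6$. A constant number of repetitions distinguishes the two cases, so $c=\Omega(U_k(2^d-1))$.

\paragraph{Case 2: $p>0.6$.}
We compute generalized inner product with $L$ columns, whose ANDs are $b_1,\dots,b_L$. Choose $w$ and $\sigma$ with public coins. For $\beta\in\bits$, let
\[
X_t^\beta=E_t\big(w_{t-1},\,w_t\oplus\beta\sigma\big)\ \cup\ E_t\big(w_{t-1}\oplus\sigma,\,w_t\oplus(1-\beta)\sigma\big),
\]
and let $X=\bigcup_tX_t^{b_t}$. In words, the two paths exchange destinations in butterfly $t$ exactly when $b_t=1$.

For an edge $e$ in butterfly $t$, the indicator of $e\in X$ is one of the expressions $0$, $1$, $b_t$ and $1-b_t$, and the public coins determine which. By Fact~\ref{fact:gadget}, the parties can sample $y\sim\mu_X$ and run $\Pi$.

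We have $X=E(w')\cup E(w'\oplus\sigma)$, where $w'_t=w_t\oplus(b_1\oplus\dots\oplus b_t)\sigma$. For every fixed input matrix, $(w',\sigma)$ has the same distribution as $(w,\sigma)$. So with probability $p>0.6$ the protocol outputs
\[
w'_L=w_L\oplus(b_1\oplus\dots\oplus b_L)\,\sigma,
\]
which reveals the answer. A constant number of repetitions and Theorem~\ref{theo:known} give $c=\Omega(L/4^k)$. \qed

\end{document}
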